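\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\SM}{\mathsf{M}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\wh}{\widehat}

\title{Liouville quantum gravity spheres as\\ reweighted quantum cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller and Sheffield proved that the boundary lengths of a space-filling SLE on the unit area Liouville quantum gravity sphere form a correlated Brownian loop in the quadrant, and that this loop determines the path-decorated surface. We give a short proof, for all $\gamma\in(0,2)$ at once, starting from the infinite-volume theorem of Duplantier, Miller and Sheffield.

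Earlier proofs pinch a finite surface off an infinite one and pass to a limit. We use an exact identity instead: the law of a segment of the curve on the sphere is its law on the quantum cone, weighted by a function of the surface outside the segment.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Fix $\gamma\in(0,2)$ and let $h$ be a variant of the Gaussian free field (GFF) on a planar domain. Write $h_\epsilon(z)$ for its average on $\partial B(z,\epsilon)$. Liouville quantum gravity attaches to $h$ an area measure $\mu_h=\lim_{\epsilon\to0}\epsilon^{\gamma^2/2}e^{\gamma h_\epsilon(z)}dz$ \cite{DS11} and a notion of length for $\SLE_{\gamma^2}$-type curves \cite{She16}. Both are preserved when a conformal map $g$ is used to replace $h$ by
\begin{equation}\label{eq:coord}
h\circ g+Q\log|g'|,\qquad Q=\frac2\gamma+\frac\gamma2 .
\end{equation}
Fields related in this way are \emph{embeddings} of the same \emph{quantum surface}.

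The mating of trees theorem \cite{DMS21} concerns an infinite-volume surface, the $\gamma$-quantum cone, explored by an independent space-filling $\SLE$. It says that the left and right boundary lengths of the explored region evolve as a planar Brownian motion, which determines the surface and the curve. Miller and Sheffield \cite{MS19} proved the counterpart for the quantum sphere, where the Brownian motion becomes a Brownian loop in the quadrant.

Our proof of their theorem rests on one observation. Explored outward from a marked point, the cone and the sphere differ only in the sign of the drift of their circle average process. So the sphere is an exponential tilt of the cone. Given a segment of the curve, the tilt can be evaluated on a circle in the coordinates that uniformize the \emph{complement} of the segment. It then depends only on the surface outside, and leaves the conditional law of the inside unchanged. Thus the boundary length process of the sphere inherits the resampling property of Brownian motion, and this identifies it.

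\subsection{Earlier work}

The proof in \cite{MS19} conditions a cone to have a narrow bottleneck with about one unit of area behind it. The bottleneck can be defined through the field or through the curve, and the main work is to show that the two rare conditionings agree in the limit. The ranges $\gamma>\sqrt2$ and $\gamma\le\sqrt2$ are treated separately. Ang and Gwynne \cite{AG21} developed this method for the disk. Ang, Holden and Sun \cite[Section~7.1]{AHS23} gave a unified derivation of both results from their conformal welding theorems for finite-volume surfaces, which are themselves proved by pinching. The argument below needs no bottlenecks, no finite-volume welding theorem, and no case distinction.

The reweighting technique is borrowed. Changing a logarithmic singularity by Girsanov's theorem, in the coordinates that uniformize the complement of a curve, is the method of \cite[Proposition~4.5]{AHS24}. The closest use of it that we know is by Ang, Sun and Yu \cite[proof of Theorem~3.1]{ASY25}, who reflect a boundary singularity from $\beta$ to $2Q-\beta$ in passing from disks to wedges. We apply the same reflection at the bulk point at infinity, for the complement of a space-filling segment. The idea of recognizing the Brownian loop by its resampling property comes from \cite{MS19}.

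\subsection{Main result}

Throughout, we set
\[
\kappa=\gamma^2,\qquad \kappa'=16/\gamma^2,\qquad a=Q-\gamma>0,\qquad \R_+^2=(0,\infty)^2 .
\]
By \emph{Brownian motion in the plane} we mean the process $(L,R)$ with
\begin{equation}\label{eq:cov}
\mathrm{var}(L_t)=\mathrm{var}(R_t)=|t|,\qquad \mathrm{cov}(L_t,R_t)=-\cos(\pi\gamma^2/4)\,|t| .
\end{equation}
As in \cite{MS19}, the constant factor in the definition of quantum length is chosen to give unit variance on the cone. The \emph{Brownian loop} is this process on $[0,1]$, conditioned to start and end at the origin and to stay in $\R_+^2$ in between; see Section~\ref{sec:loop}. We parameterize surfaces by $\C$. The map $w\mapsto e^{-w}$ converts the cylinder coordinates of \cite{MS19} to ours.

\begin{theorem}\label{thm:main}
Let $\gamma\in(0,2)$ and let $(\C,h,0,\infty)$ be a unit area quantum sphere. Let $\eta'$ be an independent space-filling $\SLE_{\kappa'}$ from $\infty$ to $\infty$, parameterized on $[0,1]$ by quantum area. Let $Z_t=(L_t,R_t)$ be the quantum lengths of the left and right boundaries of $\eta'([0,t])$, and let $T$ be the time at which $\eta'$ visits $0$.
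\begin{enumerate}[(i)]
\item $Z$ is a Brownian loop.
\item $Z$ a.s.\ determines $(h,\eta')$, up to a coordinate change which fixes $\infty$.
\item $T$ is uniform on $[0,1]$ and independent of $Z$. The pair $(Z,T)$ a.s.\ determines the path-decorated surface together with both marked points.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (i) and (ii) are \cite[Theorem~1.1]{MS19}. That statement lists both marked points in the surface determined by $Z$. Part (iii) shows that it must be read as in (ii): the second point is an independent uniform mark. We do not treat the additional L\'evy excursion description given in \cite{MS19} for $\gamma=\sqrt{8/3}$.
\end{remark}

\subsection{Outline}

Section~\ref{sec:prelim} collects the inputs, and Section~\ref{sec:loop} defines the Brownian loop. In Section~\ref{sec:weight} we prove the identity between the sphere and the cone by a Gaussian computation. In Section~\ref{sec:equiv} we show that the weight in this identity sees a segment only through its four boundary lengths, and we deduce Theorem~\ref{thm:main}. No result of \cite{MS19} is used.

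\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum cones and spheres}\label{sec:surfaces}

A field $h$ on $\C$ is specified by its radial process $X_r=h_{e^r}(0)+Qr$, $r\in\R$, and its lateral part $h-h_{|\cdot|}(0)$. For both of our surfaces, the lateral part is that of an independent whole-plane GFF, and $X$ is $\frac2\gamma$ times the logarithm of a Bessel path, reparameterized to have quadratic variation $dr$ \cite[Section~4]{DMS21}. For the \emph{$\gamma$-quantum cone}, with law $\p$, the path is a Bessel process of dimension $8/\gamma^2$ started from $0$. For the infinite \emph{sphere measure} $\SM$, it is sampled from the excursion measure in dimension $4-8/\gamma^2$.

For $b\in\R$, the \emph{$b$-embedding} is the one in which $X$ first hits $b$ at $r=0$. Williams' description of Bessel excursions \cite{PY82} gives the following facts, once $\SM$ is suitably normalized.
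\begin{itemize}
\item $\SM[\sup X\ge b]=e^{-2ab}$.
\item In the $b$-embedding, $X|_{(-\infty,0]}$ has the same law under $\p$ and under $\SM[\,\cdot\mid\sup X\ge b]$. With $B$ an independent standard Brownian motion, $X_r$ for $r\ge0$ is $b+B_r+ar$ under the first law and $b+B_r-ar$ under the second.
\item $\SM$ is invariant under the coordinate change $z\mapsto1/z$.
\end{itemize}

Adding a constant $c$ to $h$ multiplies areas by $e^{\gamma c}$ and lengths by $e^{\gamma c/2}$. This operation preserves $\p$ and multiplies $\SM$ by a constant. Under $\SM$ the total area $A$ is finite, and $\SM[A>x]<\infty$ for $x>0$. The surface rescaled to have area $1$ is independent of $A$, and its law is that of the \emph{unit area quantum sphere} \cite[Section~4]{DMS21}.

\subsection{Space-filling SLE}

Space-filling $\SLE_{\kappa'}$ from $\infty$ to $\infty$ \cite{MS17} is a continuous curve $\eta'$ which fills $\C$ and tends to $\infty$ at both ends. Its law modulo parameterization is invariant under rotations and dilations, and it a.s.\ visits $0$ once. The parts traced before and after this visit meet along two \emph{flow lines}, the left and right boundaries. Each is a whole-plane $\SLE_\kappa(2-\kappa)$ from $0$ to $\infty$. The law of such a curve is invariant under $z\mapsto1/z$ followed by time reversal \cite[Theorem~1.20]{MS17}.

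From now on $\p$ and $\SM$ include an independent curve $\eta'$, parameterized by area. On the sphere its time interval is $[0,A]$, and $Z$ and $T$ are as in Theorem~\ref{thm:main}. On the cone the time interval is $\R$ and $T=0$. In both cases $Y_r$ is the net change of the two boundary lengths from time $T$ to time $T+r$. The increments of $Y$ over a time interval are differences of lengths of arcs inside the region traced in that interval. As usual, we take continuous versions of these processes.

\subsection{Mating of trees for the cone}

For an interval $I$, let $\CS_I$ be the quantum surface parameterized by the interior of $\eta'(I)$, decorated by $\eta'|_I$. When $I$ is bounded we shift time to start at $0$. Two samples $(h,\eta')$ and $(\wh h,\wh\eta')$ have the same $\CS_I$ when $\eta'(r)\mapsto\wh\eta'(r)$ defines a conformal map between the interiors which relates the fields as in \eqref{eq:coord}.

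\begin{theorem}[\cite{DMS21,GHMS17}]\label{thm:cone}
The following hold under $\p$, with $Y=(L,R)$.
\begin{enumerate}[(a)]
\item $Y$ is a two-sided Brownian motion with covariance \eqref{eq:cov}. For fixed $t$, recentering space at $\eta'(t)$ and time at $t$ preserves the law of the decorated cone.
\item Call $r<r'$ \emph{matched} if $L_r=L_{r'}=\min_{[r,r']}L$ or $R_r=R_{r'}=\min_{[r,r']}R$. Almost surely, two distinct times have the same image under $\eta'$ if and only if they are joined by a finite chain of matched pairs.
\item If $I$ is a fixed bounded interval or half-line, then $\CS_I$ is a.s.\ determined by the increments of $Y$ on $I$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem~1.9]{DMS21}, with the covariance for $\gamma<\sqrt2$ from \cite{GHMS17}. Part (b) is the topological mating of \cite[Section~8.2]{DMS21}. Part (c) is \cite[Theorem~1.11]{DMS21}, localized using the independence of the surfaces traced before and after a fixed time; see \cite[Lemma~2.17]{AG21}.

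\subsection{Removability}

Removability of flow lines is a standard part of the theory \cite[Section~3.5]{DMS21}. We recall the argument, since we need a local form.

\begin{lemma}\label{lem:remove}
Let $\Gamma$ be the union of the two flow lines from $0$. Almost surely $\Gamma$ has zero area and, for every open $V\subseteq\C\setminus\{0\}$, every continuous injection $V\to\C$ which is holomorphic off $\Gamma$ is holomorphic.
\end{lemma}

\begin{proof}
Call a compact set removable if it has the last property for every open $V\subseteq\C$. The boundary of a H\"older domain has zero area and is removable for continuous $W^{1,2}$ functions \cite{JS00}. Multiplying the injection by a smooth cutoff and using Weyl's lemma, we see that it is removable in our sense. Hence so are compact arcs of chordal $\SLE_\kappa$ \cite[Theorem~5.2]{RS05}, and their conformal images.

At its first visit to a point other than $0$, a flow line is not touching its past, so its driving function is away from its force point. While these two are apart, the curve is locally absolutely continuous with respect to a conformal image of chordal $\SLE_\kappa$ \cite{SW05}. Thus $\Gamma\setminus\{0\}$ is a countable union of removable compact sets $C_j$ of zero area.

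Let $S$ be the relatively closed set of points of $V$ near which the injection is not holomorphic. If $S\ne\emptyset$, Baire's theorem gives a disk $D\subseteq V$ and an index $j$ with $\emptyset\ne S\cap D\subseteq C_j$. This contradicts the removability of $C_j$.
\end{proof}

\section{Correlated Brownian loops}\label{sec:loop}

For $x,y\in\R_+^2$, let $\beta^\tau_{x,y}$ be the law of the Brownian bridge from $x$ to $y$ with duration $\tau$ and covariance \eqref{eq:cov}, conditioned to stay in $\R_+^2$.

\begin{lemma}\label{lem:loop}
Fix $0<r_1<\dots<r_k<1$. The law of the positions at times $r_1\tau,\dots,r_k\tau$ under $\beta^\tau_{x,y}$ is continuous in $(\tau,x,y)$, and extends continuously to $x=y=0$. A process which is continuous on $(0,\tau)$ and has these limiting marginals a.s.\ tends to $0$ at both ends.
\end{lemma}

We denote the limit by $\beta^\tau_{0,0}$, and the \emph{Brownian loop} is $\beta^1_{0,0}$. In \cite{MS19} the loop is specified as the continuous process from $0$ to $0$ whose conditional law on each interior interval, given the rest, is the appropriate $\beta^\tau_{x,y}$. Letting the interval grow to $[0,1]$ shows that this is the same process.

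\begin{proof}
A linear map makes the Brownian motion standard and turns the quadrant into a wedge of angle $\pi/\lambda$, where $\lambda=4/\gamma^2$. The killed heat kernel there is \cite{BS97}
\[
q_t(x,y)=\frac{2\lambda}{\pi t}\,e^{-(|x|^2+|y|^2)/2t}\sum_{j\ge1}I_{j\lambda}\Big(\frac{|x||y|}{t}\Big)\sin(j\lambda\arg x)\sin(j\lambda\arg y).
\]
Put $u(x)=|x|^\lambda\sin(\lambda\arg x)$ and $p_t(x,y)=q_t(x,y)/(u(x)u(y))$. We use the bounds $|\sin j\theta|\le j|\sin\theta|$ and $I_\nu(r)\le(r/2)^\nu e^r/\Gamma(\nu+1)$. They show that $p$ extends continuously to the closed wedge, with $p_t(0,y)=c\,t^{-1-\lambda}e^{-|y|^2/2t}$ for some $c>0$. They also give $p_t(x,y)\le Ce^{C|x||y|-|y|^2/2t}$, locally uniformly in $t>0$. With $t_i=r_i\tau$, the joint density of the positions is
\[
\frac{p_{t_1}(x,z_1)u(z_1)\,u(z_k)p_{\tau-t_k}(z_k,y)}{p_\tau(x,y)}\prod_{i<k}q_{t_{i+1}-t_i}(z_i,z_{i+1}).
\]
Dominated convergence gives the first claim. When $x=y=0$, integrating out the angles leaves only the terms $j=1$. The modulus is therefore a Bessel bridge of dimension $2+2\lambda$ from $0$ to $0$, which gives the second claim.
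\end{proof}

\section{Constructing the quantum sphere from a $\gamma$-quantum cone}\label{sec:weight}

Let $K$ be a compact connected set with more than one point. Let $g$ map $\{|w|>1\}$ conformally onto the unbounded component $U$ of $\C\setminus K$, fixing $\infty$. Define
\[
h^K=h\circ g+Q\log|g'|,\qquad X^K=h^K_{20}(0)+Q\log20,\qquad W(K)=e^{-2aX^K}.
\]
Thus $X^K$ is the radial process of the uniformized outer surface, evaluated at radius $20$. Since $g$ is unique up to rotation, $W(K)$ depends only on the quantum surface $(U,h,\infty)$.

For $s,t>0$, let
\[
K_{s,t}=\eta'([T-s,T+t]),\qquad \CS_{s,t}=\CS_{[T-s,T+t]},\qquad Y^{s,t}=(Y_{r-s}-Y_{-s})_{0\le r\le s+t},
\]
and write $W_{s,t}=W(K_{s,t})$. On the sphere these objects are defined on the event $\{T>s,\ A-T>t\}$.

\begin{proposition}\label{prop:weight}
For all $s,t>0$ and every measurable $F\ge0$,
\begin{equation}\label{eq:weight}
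\SM\big[F(\CS_{s,t},Y^{s,t});\ T>s,\ A-T>t\big]=\E\big[F(\CS_{s,t},Y^{s,t})\,W_{s,t}\big].
\end{equation}
\end{proposition}

To prove this, we work in the $b$-embedding. For integers $n\ge0$, let $D_n=B(0,e^n)$. Let $\CF_n$ be generated by $h|_{D_n}$ and by the whole curve $\eta'$, viewed modulo parameterization. By Section~\ref{sec:surfaces} and the Cameron--Martin formula, the restriction of $\SM$ to $\{\sup X\ge b\}$ satisfies
\begin{equation}\label{eq:rn}
\frac{d\SM}{d\p}\Big|_{\CF_n}=e^{-2ab}\,e^{-2aB_n-2a^2n}=e^{-2aX_n}.
\end{equation}
The next lemma lets us replace the circle $\partial D_n$ in \eqref{eq:rn} by a curve which is intrinsic to the outer surface.

\begin{lemma}\label{lem:gauss}
Let $n\ge1$ and let $K\ni0$ be an $\CF_n$-measurable compact connected set. On the event that $K\subseteq D_n$ and $K\not\subseteq D_{n-1}$, we have $\E[W(K)\mid\CF_n]=e^{-2aX_n}$.
\end{lemma}

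\begin{proof}
Let $c=|g'(\infty)|$. Since $g$ omits $0$, Koebe's theorems give $c\ge e^{n-1}/4$ and $|g(w)|\ge c(|w|-2)$. Hence $g$ maps $\{|w|\ge19\}$ outside $\overline{D_n}$. Given $\CF_n$, the Markov property of the GFF shows that outside $\overline{D_n}$,
\begin{equation}\label{eq:markov}
h=\mathfrak h-\gamma(\log|\cdot|-n)+\mathring h .
\end{equation}
Here $\mathfrak h$ is $\CF_n$-measurable and harmonic, including at $\infty$, with $\mathfrak h(\infty)=X_n-Qn$. The field $\mathring h$ is an independent zero-boundary GFF. Its covariance $G$ satisfies $G(x,\infty)=\log|x|-n$.

Put $\ell=\log(20c)-n$. By the mean value property at $\infty$, the averages over $\{|w|=20\}$ of
\[
\mathfrak h(g(w)),\qquad \log|g'(w)|,\qquad \log|g(w)|-n
\]
are $X_n-Qn$, $\log c$ and $\ell$, respectively. So $X^K$ is conditionally Gaussian with mean
\[
X_n-Qn-\gamma\ell+Q\log(20c)=X_n+a\ell .
\]
Its variance is the double average of $G(g(w),g(w'))$. Averaging in $w'$ gives $G(g(w),\infty)=\log|g(w)|-n$, and averaging this in $w$ gives $\ell$. Therefore
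\[
\E[e^{-2aX^K}\mid\CF_n]=e^{-2a(X_n+a\ell)+2a^2\ell}=e^{-2aX_n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weight}]
In the $b$-embedding, let $E_n$ be the event that $K_{s,t}$ is defined and is contained in $D_n$ but not in $D_{n-1}$. To decide whether $K_{s,t}$ is defined and lies in $D_n$, follow $\eta'$ backward and forward from $0$ until it leaves $D_n$, and compare the areas covered with $s$ and $t$. So $E_n\in\CF_n$. On $E_n$, the objects $K_{s,t}$, $\CS_{s,t}$ and $Y^{s,t}$ are $\CF_n$-measurable, and are given by the same rule on both surfaces. By \eqref{eq:rn} and Lemma~\ref{lem:gauss},
\[
\SM[F;\ E_n,\ \sup X\ge b]=\E[Fe^{-2aX_n};\ E_n]=\E[F\,W_{s,t};\ E_n].
\]
Summing over $n\ge1$ gives \eqref{eq:weight}, with both sides restricted to the event that $K_{s,t}$ reaches the circle on which $X$ first hits $b$. As $b\downarrow-\infty$ this circle shrinks to the origin, and monotone convergence removes the restriction.
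\end{proof}

\section{Equivalence of the Bessel and Brownian descriptions}\label{sec:equiv}

\subsection{Setup and strategy}

Minima of planar paths are taken coordinatewise. The four boundary lengths of $K_{s,t}$ are recorded by
\[
\Lambda_{s,t}=\Big(Y_{-s}-\min_{[-s,t]}Y,\ \ Y_t-\min_{[-s,t]}Y\Big).
\]
On the cone, let $\CO_{s,t}$ be the completed $\sigma$-algebra generated by $\Lambda_{s,t}$ and the increments of $Y$ on $(-\infty,-s]$ and on $[t,\infty)$. It decreases as $s$ and $t$ increase.

We first show that $W_{s,t}$ is $\CO_{s,t}$-measurable. By Proposition~\ref{prop:weight}, $Y^{s,t}$ is then Brownian on the sphere given its endpoints and minima. We next show that $Z$ is small near times $0$ and $A$. As the segment grows, conditioning on its minima therefore becomes conditioning to stay in the quadrant.

\subsection{The weight depends only on the outside}

\begin{proposition}\label{prop:outside}
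Under $\p$, the weight $W_{s,t}$ is $\CO_{s,t}$-measurable.
\end{proposition}

\begin{proof}
Let $(h,\eta')$ and $(\wh h,\wh\eta')$ be conditionally independent samples given $\CO_{s,t}$. Write $K=K_{s,t}$, and use hats for objects in the second sample. It suffices to show that the two weights agree a.s.

\emph{Step 1: The outsides are homeomorphic.} Whether two times outside $[-s,t]$ are matched is determined by $\CO_{s,t}$. So is whether such a time is matched with some time in $[-s,t]$. Indeed, for $r<-s$ this happens exactly when
\[
\min_{[r,-s]}L=L_r\ge\min_{[-s,t]}L
\]
or the same holds for $R$, and the case $r>t$ is symmetric. By Theorem~\ref{thm:cone}(b), $\CO_{s,t}$ thus determines which times are mapped outside $K$, and which of these have the same image. Hence
\[
\phi(\eta'(r))=\wh\eta'(r)
\]
defines a bijection $\phi\colon\C\setminus K\to\C\setminus\wh K$. Both curves are continuous proper maps from $\R$ onto $\C$, so $\phi$ is a homeomorphism and $\phi(z)\to\infty$ as $z\to\infty$. In particular, $\phi(U)=\wh U$.

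\emph{Step 2: The homeomorphism is conformal.} Let $\Gamma$ be the intersection of $\eta'((-\infty,-s])$ and $\eta'([-s,\infty))$. Every point of $U\setminus\Gamma$ is interior to $\eta'((-\infty,-s])$ or to $\eta'([t,\infty))$. By Theorem~\ref{thm:cone}(c), $\phi$ is conformal on $U\setminus\Gamma$ and relates $h$ to $\wh h$ there as in \eqref{eq:coord}. By Theorem~\ref{thm:cone}(a), $\Gamma$ is distributed as the pair of flow lines from $\eta'(-s)$, a point of $K$. So Lemma~\ref{lem:remove} shows that $\phi$ is conformal on all of $U$.

\emph{Step 3: The circle averages agree.} We may now take $\wh g=\phi\circ g$. Then $h^K$ and $\wh h^{\wh K}$ agree off the set $\Sigma=g^{-1}(\Gamma\cap U)$, which is the same for both samples and has zero area. Let $\chi_\delta$ be the indicator of $\{\mathrm{dist}(\cdot,\Sigma)>2\delta\}$, mollified radially at scale $\delta$. For a radial test function $\psi$ supported in $\{|w|>19\}$, we claim that
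\[
(h^K,\psi\chi_\delta)\to(h^K,\psi)\quad\text{in probability as }\delta\to0 .
\]
Neither side depends on the rotation in $g$. On the event $E_n$ from Section~\ref{sec:weight}, we may take $g$ and $\Sigma$ to be $\CF_n$-measurable. By \eqref{eq:markov}, $h^K$ is conditionally Gaussian on $\{|w|>19\}$, with smooth mean and locally integrable covariance. Since $\chi_\delta\to1$ boundedly and almost everywhere, the claim holds on $E_n$. The union of the $E_n$ has probability tending to $1$ as $b\to-\infty$, which proves the claim.

The same limit holds for the second sample. So the two fields agree on every such $\psi$, and they have the same average on $\{|w|=20\}$.
\end{proof}

\subsection{Behavior at the root}

\begin{lemma}\label{lem:ends}
Under $\SM$, the process $Z$ is a.e.\ finite, continuous and $\R_+^2$-valued on $(0,A)$. As $\epsilon\to0$, both $Z_\epsilon$ and $Z_{A-\epsilon}$ tend to $0$ in measure on every event of finite measure. In particular, $\inf_{(0,A)}Z=0$ a.e.
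\end{lemma}

\begin{proof}
The increments of $Z$ are finite and continuous by Proposition~\ref{prop:weight}. The coordinates of $Z_T$ are the lengths of the two flow lines from $0$. These have finite length in bounded sets by \eqref{eq:rn}, since this is so on the cone. The symmetry of $\SM$ and of each flow line under $z\mapsto1/z$ gives finite length near $\infty$ as well. So $Z$ is finite. For $0<u<v<A$, the left boundaries at all times in $[u,v]$ coincide outside the compact set $\eta'([u,v])$, and so share an arc of positive length. The same holds on the right. So $Z$ is positive.

Now condition on $\sup X\ge b$, for an arbitrary $b$. By Section~\ref{sec:surfaces} and inversion, we can couple $h$ to agree near $\infty$ with a field $\wh h$, independent of $\eta'$, which describes a quantum cone whose \emph{finite-mass} point is at $\infty$. Let $\wh Z_\epsilon\in[0,\infty]^2$ be the boundary lengths, measured with $\wh h$, of the initial segment of $\eta'$ with $\mu_{\wh h}$-area $\epsilon$. Then $\wh Z_\epsilon=Z_\epsilon$ for all small $\epsilon$. By the scale invariance of the cone, $\wh Z_\epsilon$ has the law of $\sqrt\epsilon\,\wh Z_1$. Since $Z$ is finite, it follows that $\wh Z_1$ is a.s.\ finite, and then that $Z_\epsilon\to0$ in probability. The same argument applies to the final segment of $\eta'$.
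\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of (i)]
Fix $0<r_1<\dots<r_k<1$ and a bounded continuous function $f$ of $k$ points in the plane. For a path $w$ on an interval $[u,v]$, let $f(w)$ be $f$ evaluated at the points $w(u+r_i(v-u))$. Put $\Phi(\tau,x,y)=\int f\,d\beta^\tau_{x,y}$. We will show that, for every continuous $\varphi$ with compact support in $\R_+^2$,
\begin{equation}\label{eq:goal}
\SM[\varphi(T,A-T)\,f(Z)]=\SM[\varphi(T,A-T)\,\Phi(A,0,0)].
\end{equation}
By Lemma~\ref{lem:loop}, this says that $Z$ has law $\beta^A_{0,0}$ given $(T,A)$. Rescaling to unit area then proves (i), and also that $Z$ is independent of $T$.

\emph{Step 1: The density depends only on the four lengths.} For $s,t,\delta>0$, let
\[
N=\{s<T\le s+\delta,\ \ t<A-T\le t+\delta\}.
\]
Apply Proposition~\ref{prop:weight} at the four corners of this square. By inclusion--exclusion, for bounded $F$,
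\[
\SM[F(Y^{s,t});N]=\E\big[F(Y^{s,t})\,(W_{s,t}-W_{s+\delta,t}-W_{s,t+\delta}+W_{s+\delta,t+\delta})\big].
\]
The weights are integrable because $\SM[A>s+t]<\infty$. All four are $\CO_{s,t}$-measurable by Proposition~\ref{prop:outside}. Under $\p$, the increments of $Y$ outside $[-s,t]$ are independent of $Y^{s,t}$. So the law of $Y^{s,t}$ under $\SM$ restricted to $N$ has a density of the form $H(\Lambda_{s,t})$ with respect to the law of Brownian motion.

\emph{Step 2: Resampling a shorter interval.} For $0<\epsilon<(s+t)/2$, set
\[
J=[T-s,T+t],\qquad I=[u,v]=[T-s+\epsilon,T+t-\epsilon],\qquad m=\min_JZ .
\]
Let $\mathcal G$ be the event that $\min_IZ>m$ in both coordinates. By the \emph{outer path} we mean $Z-Z_{T-s}$ restricted to $J\setminus(u,v)$. The event $\mathcal G$ says that, during $I$, both coordinates stay strictly above their minima along the outer path. On $\mathcal G$, the density $H(\Lambda_{s,t})$ is a function of the outer path. For Brownian motion, the conditional law on $I$ given the outer path is that of a bridge. Hence on $N\cap\mathcal G$, given the outer path, $Z|_I-m$ is a bridge conditioned to stay in $\R_+^2$. That is,
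\begin{equation}\label{eq:box}
\SM[f(Z|_I-m);\,N\cap\mathcal G]=\SM[\Phi(v-u,Z_u-m,Z_v-m);\,N\cap\mathcal G].
\end{equation}

\emph{Step 3: Exhausting the sphere.} Fix a small $\epsilon$. Multiply \eqref{eq:box} by $\varphi(s,t)$, sum over $s,t\in\{\delta,2\delta,\dots\}$, and let $\delta\to0$. For a given sample, the endpoints of $J$ tend to $0$ and $A$, and those of $I$ tend to $\epsilon$ and $A-\epsilon$. By Lemma~\ref{lem:ends}, $m\to0$ while $\min_IZ$ stays bounded away from $0$. So $\mathcal G$ eventually occurs. The integrands are bounded and are supported on a fixed event of finite measure. Dominated convergence gives
\[
\SM[\varphi(T,A-T)\,f(Z|_{[\epsilon,A-\epsilon]})]=\SM[\varphi(T,A-T)\,\Phi(A-2\epsilon,Z_\epsilon,Z_{A-\epsilon})].
\]
Letting $\epsilon\to0$ and using Lemmas~\ref{lem:loop} and~\ref{lem:ends}, we obtain \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of (ii)]
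By Theorem~\ref{thm:cone}(a) and (c), there is a measurable map $\Psi$ such that $\CS_{s,t}=\Psi(Y^{s,t})$ $\p$-a.s.\ for each $s,t>0$. We define $\Psi$ on paths of duration $1$ and extend it by scaling, so that one map serves for all $s,t$. By Proposition~\ref{prop:weight}, the same identity holds $\SM$-a.e.\ on $\{T>s,\ A-T>t\}$. By Fubini's theorem and scaling, the unit area sphere therefore a.s.\ satisfies
\begin{equation}\label{eq:psi}
\CS_{[u,v]}=\Psi\big((Z_{u+r}-Z_u)_{0\le r\le v-u}\big)\quad\text{for almost all }u\in(0,T),\ v\in(T,1).
\end{equation}

Take two samples which are conditionally independent given $Z$. Choose $u_j\downarrow0$ and $v_j\uparrow1$ so that \eqref{eq:psi} holds for both. Then $\eta'(r)\mapsto\wh\eta'(r)$ is a conformal map between the interiors of $\eta'([u_j,v_j])$ and $\wh\eta'([u_j,v_j])$, and it relates the fields as in \eqref{eq:coord}. These interiors increase to $\C$, since the curves tend to $\infty$ at both ends. So the two samples differ by a conformal automorphism of $\C$.
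\end{proof}

\begin{proof}[Proof of (iii)]
Independence was shown in the proof of (i). By Proposition~\ref{prop:weight},
\[
\SM[T>s,\ A-T>t]=\E[W_{s,t}],
\]
which depends only on $s+t$ by Theorem~\ref{thm:cone}(a). So $T$ is uniform on $[0,A]$ given $A$. The last assertion follows from (ii), since the second marked point is $\eta'(T)$.
\end{proof}

\end{document}
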